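# N = 4 SYM structure constants as Pfaffians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Foda's determinant formula for tree-level structure constants applies when at most two of the three operators are excited in the same SU(2). We evaluate the remaining case, known as type I-I-I. The contraction of three on-shell XXX Bethe vectors with $N$ roots in total is an explicit $2N\times2N$ Pfaffian. The formula holds for arbitrary bridge lengths, inhomogeneities and site spins. We also show that, in general, it cannot be replaced by a determinant of the form known from the earlier cases.

## 1. Previous results and what is new

Escobedo, Gromov, Sever and Vieira [1] wrote a class of tree-level SU(2) structure constants of planar N = 4 super Yang–Mills theory as sums over partitions of Bethe roots. Foda [2] evaluated these as a product of two determinants.

Kazama, Komatsu and Nishimura [3] treated three SU(2) operators embedded in the SO(4) sector in an arbitrary way. The structure constant factorizes under $SU(2)_L\times SU(2)_R$, and each operator is excited in one of the two factors. For three non-BPS operators there are two cases.

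* **Type I-I-II.** Two operators are excited in one factor and the third in the other. This case contains Foda's, and is a product of determinants [3].
* **Type I-I-I.** All three operators are excited in the same factor.

For type I-I-I, [3] gives a sum over partitions of products of three determinants. Jiang, Komatsu, Kostov and Serban [4] noted that no determinant formula was known, and derived a multiple integral. Fabri and Lefundes [5] proved that the answer equals the hexagon sum of [6]. That sum has $2^N$ terms, and each hexagon in it is again a sum over partitions. To my knowledge these are the best exact results for this case.

Other closed formulas cover different situations:

* Pfaffians and determinants for asymptotic hexagon sums whose terms factorize completely, with one non-BPS operator [7] or with "abelian" polarizations [8].
* Determinants for special su(3) configurations [9] and for the su(1|1) sector [10].
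* Recent Q-function determinants for one non-BPS and two BPS operators [11, 12].

This paper proves three new results.

1. The type I-I-I structure constant is a single Pfaffian with explicit entries (Theorem 1). The same formula covers type I-I-II and the noncompact spin $-\frac12$ chain.
2. The type I-I-I hexagon, with all three edges excited, is a single determinant (Theorem 2). A determinant for two excited edges is in [8].
3. If each operator has at least two roots, no determinant formula of the usual form exists (Theorem 3).

All results are at tree level. Singular solutions of the Bethe equations are excluded.

## 2. Definitions and results

Indices $i$ are taken modulo 3. Put
$$f(u,v)=\frac{u-v+1}{u-v},\qquad u^\pm=u\pm\tfrac12,\qquad F^\pm(x)=F(x^\pm).$$
A function of one or two roots, applied to sets of roots, means the product over their elements. The customary rapidities are $\sqrt{-1}$ times ours.

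### The three-point contraction

*Bridge* $i$ joins chain $i$ to chain $i+1$. It is an ordered list of sites, each with a spin $s\in\mathbb C$ and an inhomogeneity $\theta\in\mathbb C$. With products and sums over these sites, put
$$a_i(x)=\prod(x-\theta+s),\quad d_i(x)=\prod(x-\theta-s),\quad r_i=\frac{a_i}{d_i},\quad \ell_i=\sum 2s .$$

*Chain* $i$ consists of the sites of bridge $i-1$, followed by those of bridge $i$ in reverse order. Each site carries the $\mathfrak{sl}_2$ Verma module with highest weight vector $|s\rangle$, and the Lax matrix
$$L(x)=\begin{pmatrix}x-\theta+S^3&S^-\\ S^+&x-\theta-S^3\end{pmatrix}.$$
Let $B_i(x)$ be the $(1,2)$ entry of the ordered product of Lax matrices along chain $i$. Let $\Omega$ be the product of the highest weight vectors. The Bethe vectors are
$$\psi_i=\prod_{u\in\mathbf u_i}\frac{B_i(u)}{d_{i-1}(u)d_i(u)}\,\Omega ,$$
where the $N_i$ roots in $\mathbf u_i$ satisfy the Bethe equations
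$$r_{i-1}(u)\,r_i(u)=\frac{f(u,\mathbf u_i\setminus u)}{f(\mathbf u_i\setminus u,u)}\qquad(u\in\mathbf u_i).\tag{1}$$
Put $N=N_1+N_2+N_3$ and $Q_i(x)=\prod_{u\in\mathbf u_i}(x-u)$.

We always assume that no root is a zero of any $a_jd_j$, and that no two roots of the same chain differ by $0$ or $\pm1$. We call the roots *separated* if, in addition, no two roots of different chains differ by $0$ or $\pm1$.

Fix distinct $z_1,z_2,z_3\in\mathbb C$, put $t_i=z_{i+1}-z_i$, and fix branches of $\log t_i$. Each site of bridge $i$ has one copy in chain $i$ and one in chain $i+1$. Contract the two copies by
$$(S^-)^m|s\rangle\otimes(S^-)^n|s\rangle\ \longmapsto\ \partial_{z_i}^m\partial_{z_{i+1}}^n(z_{i+1}-z_i)^{2s}.\tag{2}$$
Let $C$ be the result of applying all these contractions to $\psi_1\otimes\psi_2\otimes\psi_3$.

For $s=\frac12$ and $\theta=0$, this is the singlet contraction of the rotated states $e^{z_iS^-}\psi_i$ used in [3]. There the structure constant is the product $C_LC_R$ of two such contractions, times the standard normalization by lengths and norms. For $s=-\frac12$, (2) is the holomorphic part of the Wick contraction of scalar fields in a plane, carrying holomorphic derivatives.

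### The Pfaffian

Assume the roots are separated. For $u\in\mathbf u_i$ put
$$e_u=-r_{i-1}(u).$$
Give each root a weight $\mu_u$ and an ordered pair of *legs*. A leg $(x,c)$ has a position $x$ and a colour $c\in\{1,2,3\}$.

| root | legs | $\mu_u$ |
|---|---|---|
| $u\in\mathbf u_1$ | $(u^-,3),\ (u^+,1)$ | $e_u\,\dfrac{Q_1'(u)\,Q_2(u+1)\,Q_3(u)}{Q_1(u+1)\,Q_2(u)}$ |
| $u\in\mathbf u_2$ | $(u^-,1),\ (u^+,2)$ | $e_u\,\dfrac{Q_2'(u)\,Q_1(u-1)\,Q_3(u)}{Q_2(u+1)\,Q_1(u)}$ |
| $u\in\mathbf u_3$ | $(u^+,2),\ (u^-,3)$ | $\dfrac{Q_3'(u)}{e_u\,Q_3(u-1)}$ |

Define
$$g_1(x)=\sum_{u\in\mathbf u_1}\frac{Q_1(u+1)Q_2(u)}{Q_1'(u)Q_2(u+1)}\,\frac1{x-u^+},\qquad
g_2(x)=\sum_{u\in\mathbf u_2}\frac{Q_1(u)Q_2(u-1)}{Q_1(u-1)Q_2'(u)}\,\frac1{x-u^-}.$$
By partial fractions,
$$1+g_1+g_2=\frac{Q_1^+Q_2^-}{Q_1^-Q_2^+}.\tag{3}$$

List the $2N$ legs root by root. Let $K$ be the skew-symmetric matrix whose entries vanish between legs of equal colour, and are otherwise given by
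$$K_{(x,1),(y,2)}=\frac{Q_3^-(x)}{y-x},\quad K_{(x,1),(y,3)}=\frac{Q_3^+(x)}{y-x},\quad K_{(x,2),(y,3)}=\frac{1+g_1(x)+g_2(y)}{y-x}.\tag{4}$$
Let $J$ be block diagonal, with the block $\begin{pmatrix}0&\mu_u\\-\mu_u&0\end{pmatrix}$ on the two legs of $u$.

**Theorem 1.** *We have*
$$C=\mathcal G\,\prod_{i=1}^3t_i^{\,\ell_i-N_i-N_{i+1}+N_{i+2}},\tag{5}$$
*where $\mathcal G$ is given as follows.*

*(a) If the roots are separated, then*
$$\boxed{\ \mathcal G=\frac{f(\mathbf u_1,\mathbf u_2)\prod_{u\in\mathbf u_1\cup\mathbf u_2}e_u}{\prod_{u}\mu_u}\ \operatorname{Pf}(K+J).\ }\tag{6}$$

*(b) In general, put $(\epsilon_1,\epsilon_2,\epsilon_3)=(\epsilon,2\epsilon,3\epsilon)$, and near the roots define*
$$R_i^\epsilon(x)=(r_{i-1}r_i)(x-\epsilon_i),\qquad r_i^\epsilon=\big(R_i^\epsilon R_{i+1}^\epsilon/R_{i+2}^\epsilon\big)^{1/2},$$
*with the branch fixed by $r_i^0=r_i$. Then $\mathcal G$ is the limit as $\epsilon\to0$ of (6), evaluated with the roots $\mathbf u_i+\epsilon_i$ and the functions $r_i^\epsilon$.*

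Given separated roots and the $e_u$, formula (6) takes $O(N^3)$ arithmetic operations. Part (b) covers, for example, three identical operators.

Suppose $N_i=0$ for some $i$. Then every root has exactly one leg of colour $i+1$, and these legs span an $N\times N$ zero block of $K+J$. The Pfaffian therefore reduces to a determinant, and (6) takes the form
$$\mathcal G=c\,\det\big(e_uF_{uv}+G_{uv}\big)_{N\times N},\tag{7}$$
where $c$, $F_{uv}$ and $G_{uv}$ are rational functions of the roots alone. For type I-I-II this happens in both $C_L$ and $C_R$, giving a product of two determinants as in [2, 3].

**Example.** Take one spin-$\frac12$ site on each bridge, with $(\theta_1,\theta_2,\theta_3)=(3,-7,-3)$. The Bethe equations are solved by $\mathbf u_1=\{0\}$, $\mathbf u_2=\{-2\}$, $\mathbf u_3=\{-5\}$. The states are singlets, $\psi_i=(\downarrow\uparrow-\uparrow\downarrow)/d_{i-1}(\mathbf u_i)$, and direct contraction gives
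$$C=\frac{2}{\prod_i d_{i-1}(\mathbf u_i)}=-\frac{16}{165}.$$
The strict upper triangle of $K+J$ has rows
$$\left(-\tfrac92,-\tfrac32,-\tfrac13,-\tfrac2{15},0\right),\ \left(0,-\tfrac52,-1,-1\right),\ \left(-\tfrac{37}{22},-1,-1\right),\ \left(0,-\tfrac29\right),\ \left(-\tfrac{22}{45}\right).$$
Its Pfaffian is $-\frac{72}{55}$, and the prefactor in (6) is $\frac2{27}$. Their product is $-\frac{16}{165}$.

### The hexagon

Put $p_i=-t_i/t_{i+1}$ and $q_i=-t_{i-1}/t_{i+1}$. Since $t_1+t_2+t_3=0$,
$$p_i+q_i=1,\qquad q_ip_{i+1}=1.\tag{8}$$
For a triple of sets $\alpha=(\alpha_1,\alpha_2,\alpha_3)$, the tree-level hexagon is [5]
$$H(\alpha)=\sum_{\lambda_i\sqcup\rho_i=\alpha_i}\ \prod_{i=1}^3p_i^{|\lambda_i|}q_i^{|\rho_i|}f(\lambda_i,\rho_i)f(\rho_i,\lambda_{i+1}).\tag{9}$$

For a list $P$ of $2n$ *points* $(x_k,\chi_k)$, with $x_k\in\mathbb C$ and row vectors $\chi_k\in\mathbb C^2$, define the $2n\times2n$ determinant
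$$V(P)=\det\big(\chi_k,\ x_k\chi_k,\ \dots,\ x_k^{n-1}\chi_k\big)_{k=1}^{2n}.$$
Put $\xi_1=(1,0)$, $\xi_2=(0,1)$ and $\xi_3=(-1,-1)$. For $\sigma=\pm1$, the *dimer* with centre $u$ is the pair of points
$$D_i^\sigma(u)=\big((u+\tfrac\sigma2,\ \xi_{i-1}),\ (u-\tfrac\sigma2,\ \xi_i)\big).$$
Let $V^\sigma(\alpha)$ be $V$ of the list of all dimers $D_i^\sigma(u)$ with $u\in\alpha_i$. The order of the dimers does not matter.

**Theorem 2.**
$$H(\alpha)=\frac{V^+(\alpha)}{\displaystyle\prod_{i=1}^3\Big[\prod_{\{u,v\}\subset\alpha_i}(u-v)^2\prod_{u\in\alpha_i,\,v\in\alpha_{i+1}}(u-v)(u-v-1)\Big]}.\tag{10}$$

### The Pfaffian is needed

**Theorem 3.** *Let $N_1,N_2,N_3\ge2$. Regard the roots and the $e_u$ as independent variables. Then (6) cannot be written in the form (7).*

These variables are indeed independent on the family of inhomogeneous chains. Take spin $\frac12$ and $\ell_i=N_i+N_{i+1}$. Prescribing $r_i$ on $\mathbf u_i\cup\mathbf u_{i+1}$ is then a square linear system for the monic polynomial $\prod(x-\theta)$. It is a Vandermonde system when the prescribed values are zero, so it is generically nonsingular. Hence generic roots and generic $e_u$ occur on shell.

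## 3. Reduction to two hexagons

For spin $\frac12$ the results of this section are known. Lemma 4 combines the singlet pairing of [3] with the partial domain wall partition function [13, 14]. Proposition 5 and Lemma 6 are in [5], and the recursion also appears in [8]. We give proofs because we need arbitrary spins and arbitrary functions $r_i$.

We use two standard facts from the algebraic Bethe ansatz [15]. First, $B(x)$ commutes with the total $S^-$. Second, if a chain is cut into a left part $l$ and a right part $r$, then
$$B(\mathbf w)\Omega=\sum_{\lambda\sqcup\rho=\mathbf w}f(\lambda,\rho)\,d_r(\lambda)\,a_l(\rho)\ B_l(\lambda)\Omega\otimes B_r(\rho)\Omega .\tag{11}$$

We also use that a symmetric function has no poles on the diagonals if its product with the Vandermonde determinant is holomorphic.

**Lemma 4.** *Put the vector $B(\rho)\Omega/d_i(\rho)$ on the copy of bridge $i$ in chain $i$, and $B(\lambda)\Omega/d_i(\lambda)$ on its copy in chain $i+1$. Their contraction is*
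$$(-1)^{|\rho|}\,t_i^{\,\ell_i-|\rho|-|\lambda|}\,Z_i(\rho\cup\lambda),\qquad Z_i(\mathbf w)=\sum_{\mathbf w'\sqcup\mathbf w''=\mathbf w}(-1)^{|\mathbf w'|}\,r_i(\mathbf w'')\,f(\mathbf w',\mathbf w'').$$

*Proof.* After removing $t_i^{\ell_i}$ and clearing the denominators $d_i$, both sides are polynomials in the spins. So we may assume that every $2s$ is a positive integer.

Then (2) is $\langle e^{z_iS^-}\cdot,\,e^{z_{i+1}S^-}\cdot\rangle$, where $\langle\,,\rangle$ is the invariant bilinear form on the irreducible quotient. Transposition with respect to this form sends each $S^a$ to $-S^a$, so it sends $L(x)$ to its adjugate matrix. Taking adjugates reverses a product of Lax matrices at different sites and negates the $(1,2)$ entry.

The two copies of the bridge are ordered oppositely. Hence each $B(u)$ with $u\in\rho$ moves to the second copy at the cost of a sign. It remains to contract $\Omega$ with $B(\mathbf w)\Omega$, where $\mathbf w=\rho\cup\lambda$. By (2), the result is $t_i^{\ell_i-|\mathbf w|}W(\mathbf w)$, with $W$ independent of $t_i$.

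Define an associative product of symmetric functions by
$$(F*G)(\mathbf w)=\sum_{\mathbf w'\sqcup\mathbf w''=\mathbf w}F(\mathbf w')G(\mathbf w'')f(\mathbf w',\mathbf w''),$$
and write $[h](\mathbf w)=\prod_{w\in\mathbf w}h(w)$. We must show that $W=[-d_i]*[a_i]$.

For nonempty $\mathbf w$, the function $([1]*[-1])(\mathbf w)$ has no poles, and it tends to $0$ when one variable tends to infinity. So it vanishes, and $[h]*[-h]$ is the unit of $*$ for every $h$. This settles the case of an empty bridge.

For one site and $|\mathbf w|=n$, we have $W=2s(2s-1)\cdots(2s-n+1)$. The function $[-d]*[a]$ is a polynomial. When one variable tends to infinity, it tends to $2s-n+1$ times the same function of the other $n-1$ variables. So it equals $W$, by induction on $n$.

For more sites, (11) and induction give
$$W=[-d_ld_r]*[a_ld_r]*[-a_ld_r]*[a_la_r]=[-d_ld_r]*[a_la_r].\qquad\square$$

Applying (11) to each chain and Lemma 4 to each bridge gives, without using (1),
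$$C=\sum_{\lambda_i\sqcup\rho_i=\mathbf u_i}\ \prod_{i=1}^3\frac{t_i^{\ell_i}\,f(\lambda_i,\rho_i)\,r_{i-1}(\rho_i)}{t_{i-1}^{|\lambda_i|}\,(-t_i)^{|\rho_i|}}\,Z_i(\rho_i\cup\lambda_{i+1}).\tag{12}$$

**Proposition 5.** *Let the roots be separated, and let the $r_i$ be any functions satisfying (1). Then the right side of (12) has the form (5), with*
$$\mathcal G=\sum_{\alpha_i\sqcup\beta_i=\mathbf u_i}\ \Big(\prod_{u\in\alpha}e_u\Big)\Big(\prod_{i=1}^3f(\beta_i,\alpha_i)\Big)H(\alpha)\,H(-\beta).\tag{13}$$

*Proof.* Expand each $Z_i$. This splits $\mathbf u_i$ into four parts $\lambda_i',\lambda_i'',\rho_i',\rho_i''$. A root $u$ in these parts has weight, respectively,
$$-\frac1{t_{i-1}},\qquad-\frac{e_u}{t_{i-1}},\qquad-\frac{e_u}{t_i},\qquad-\frac{r_{i-1}(u)r_i(u)}{t_i}.$$
Any two of the four parts contribute a factor $f(\text{earlier},\text{later})$ in the order listed. The factors linking different chains are $f(\rho_i',\lambda_{i+1}'')f(\lambda_{i+1}',\rho_i'')$.

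The product of (1) over $\rho_i''$ reads
$$(r_{i-1}r_i)(\rho_i'')\,f(\mathbf u_i\setminus\rho_i'',\rho_i'')=f(\rho_i'',\mathbf u_i\setminus\rho_i'').$$
So we may replace the last weight by $-1/t_i$ and change the order to $\rho_i'',\lambda_i',\lambda_i'',\rho_i'$.

Put $\beta_i=\rho_i''\cup\lambda_i'$ and $\alpha_i=\lambda_i''\cup\rho_i'$. From the weight of every root in $\mathbf u_i$ extract the factor $t_{i+1}/(t_{i-1}t_i)$. These factors produce the powers of $t_i$ in (5), and they turn $-1/t_{i-1}$ into $p_i$ and $-1/t_i$ into $q_i$.

The sum over the splittings of $\alpha$ is now (9). Since $f(-u,-v)=f(v,u)$, the sum over the splittings of $\beta$ is $H(-\beta)$. $\square$

**Lemma 6.** *The rational functions $H$ have the following properties, which together with $H(\emptyset)=1$ determine them.*

1. *As a function of $u\in\alpha_i$, $H$ has at most simple poles, located at the elements of $\alpha_{i-1}\cup\alpha_{i+1}$.*
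2. *$H(\alpha)\to H(\alpha\setminus u)$ as $u\to\infty$.*
3. *For $u\in\alpha_i$ and $v\in\alpha_{i+1}$,*
$$\operatorname*{Res}_{u=v}H(\alpha)=f(\alpha_i\setminus u,\,v)\,f(v,\,\alpha_{i+1}\setminus v)\,H(\alpha\setminus\{u,v\}).$$

*In particular, $H(\alpha_1,\alpha_2,\emptyset)=f(\alpha_1,\alpha_2)$ and $H(\emptyset,\emptyset,\alpha_3)=1$.*

*Proof.* Poles within one $\alpha_i$ cancel by symmetry, which gives property 1. Property 2 follows from $p_i+q_i=1$.

Only the terms of (9) with $u\in\rho_i$ and $v\in\lambda_{i+1}$ have a pole at $u=v$. In such a term, the factors involving $u$ or $v$ are
$$q_ip_{i+1}\,f(u,v)\,f(\lambda_i,u)\,f(\rho_i\setminus u,v)\,f(u,\lambda_{i+1}\setminus v)\,f(v,\rho_{i+1}).$$
With (8), this gives property 3.

A rational function with simple poles is fixed by its residues and its value at infinity, so uniqueness follows by induction. The two special cases satisfy the same recursions. $\square$

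## 4. Proof of Theorem 2

For row vectors write $\langle\chi,\chi'\rangle=\chi^{(1)}\chi'^{(2)}-\chi^{(2)}\chi'^{(1)}$. Note that $\langle\xi_{i-1},\xi_i\rangle=1$ for all $i$. Put
$$\pi(\delta)=\delta^2(\delta^2-1).$$

**Lemma 7.** *Let $P_0$ be a list of $2m$ points. Let $Y(x)=x^mI+(\text{lower terms})$ be a $2\times2$ polynomial matrix with $\chi Y(x)=0$ for all $(x,\chi)\in P_0$. For any list $P$ of even length,*
$$V(P_0,P)=V(P_0)\,V(P^Y),$$
*where $P^Y$ is obtained from $P$ by replacing each $(x,\chi)$ with $(x,\chi Y(x))$.*

*Proof.* Replace each pair of columns $x^{m+k}\chi$, $k\ge0$, by $x^k\chi Y(x)$. This is a unitriangular column operation, and it makes the matrix block triangular. $\square$

Taking $Y(x)=(x-x_0)I$ gives
$$V\big((x_0,\chi),(x_0,\chi'),P\big)=\langle\chi,\chi'\rangle\,V(P)\prod_{(x_k,\chi_k)\in P}(x_k-x_0).\tag{14}$$

Let $P$ be a list of dimers with centres $w$. Applying (14) at $u^+$ and then at $u^-$ gives
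$$V\big(D_i^+(u),D_{i+1}^+(u),P\big)=V\big(D_i^+(u),D_i^-(u),P\big)=-V(P)\prod_w\pi(u-w).\tag{15}$$
In the first case, bringing equal positions together is an odd permutation, and the two brackets are $1$ and $1$. In the second case it is an even permutation, and the brackets are $1$ and $-1$.

*Proof of Theorem 2.* We check that the right side of (10) has the three properties of Lemma 6. Let $n=|\alpha_1|+|\alpha_2|+|\alpha_3|$.

1. If $u,v\in\alpha_i$, subtracting the two rows of $v$ from those of $u$ shows that $(u-v)^2$ divides $V^+$. If $u\in\alpha_i$ and $v\in\alpha_{i+1}$, the points $(u^-,\xi_i)$ and $(v^+,\xi_i)$ coincide when $u-v=1$. So $u-v-1$ divides $V^+$. Only the allowed simple poles remain.

2. The polynomial $V^+(\alpha)$ has degree at most $2n-2$ in $u$, and the coefficient of $u^{2n-2}$ is $V^+(\alpha\setminus u)$. The denominator factors containing $u$ form a monic polynomial of degree $2n-2$.

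3. At $u=v$, use the first case of (15). Its minus sign cancels against $u-v-1=-1$. For each other root $w$, divide $\pi(v-w)$ by the denominator factors linking $w$ to $u$ and $v$. The quotient is $f(w,v)$ for $w\in\alpha_i$, it is $f(v,w)$ for $w\in\alpha_{i+1}$, and it is $1$ for $w\in\alpha_{i+2}$. $\square$

## 5. Proof of Theorem 1

By Theorem 2, each term of (13) contains a product of two determinants $V$. An identity of Okada [16], generalized in [17], turns such a product into a Pfaffian. We show that all $2^N$ Pfaffians obtained in this way are principal subpfaffians of one matrix.

**Lemma 8 (Okada).** *Let $P=(x_k,\chi_k)_{k=1}^{2n}$ and $\tilde P=(x_k,\tilde\chi_k)_{k=1}^{2n}$. Then*
$$\operatorname{Pf}\left(\frac{\langle\chi_k,\chi_l\rangle\langle\tilde\chi_k,\tilde\chi_l\rangle}{x_l-x_k}\right)=\frac{V(P)\,V(\tilde P)}{\prod_{k<l}(x_l-x_k)}.$$

*Proof.* Both sides change sign when two indices are exchanged. As functions of $x_1$, both vanish at infinity and have at most simple poles, at the other $x_l$. By (14), on each side the coefficient of $1/(x_2-x_1)$ is $\langle\chi_1,\chi_2\rangle\langle\tilde\chi_1,\tilde\chi_2\rangle$ times the same expression with points 1 and 2 removed. Use induction on $n$. $\square$

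In Steps 1–4 the roots are separated.

### Step 1. The terms of the sum

Encode a partition by $\sigma_u=+1$ for $u\in\alpha$ and $\sigma_u=-1$ for $u\in\beta$. Negating all positions leaves $V$ unchanged, so $V^+(-\beta)=V^-(\beta)$. By Theorem 2, the corresponding term of (13) is
$$T_\sigma=\frac{V^+(\alpha)\,V^-(\beta)\prod_{u\in\alpha}e_u}{\prod_{\{u,v\}}m_{uv}(\sigma_u,\sigma_v)}.\tag{16}$$
The product in the denominator is over unordered pairs of roots. With $\delta=u-v$, its factors are:

| $(\sigma_u,\sigma_v)$ | $(+,+)$ | $(-,-)$ | $(-,+)$ | $(+,-)$ |
|---|---|---|---|---|
| $u,v\in\mathbf u_i$ | $\delta^2$ | $\delta^2$ | $\delta/(\delta+1)$ | $\delta/(\delta-1)$ |
| $u\in\mathbf u_i,\ v\in\mathbf u_{i+1}$ | $\delta(\delta-1)$ | $\delta(\delta+1)$ | $1$ | $1$ |

Both rows satisfy the same relation:
$$m_{uv}(+,+)\,m_{uv}(-,-)=\pi(\delta)\,m_{uv}(+,-)\,m_{uv}(-,+).\tag{17}$$

Choose the reference partition $\alpha^0=(\mathbf u_1,\mathbf u_2,\emptyset)$, $\beta^0=(\emptyset,\emptyset,\mathbf u_3)$, with signs $\sigma^0$. By Lemma 6 its term is
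$$T_0=f(\mathbf u_1,\mathbf u_2)\prod_{u\in\mathbf u_1\cup\mathbf u_2}e_u\ne0 .$$
In particular, $V^+(\alpha^0)$ and $V^-(\beta^0)$ are nonzero.

Any partition is determined by the set $S=\{u:\sigma_u\ne\sigma_u^0\}$. Identify the leg $(x,c)$ with the point $(x,\xi_c)$. The two legs of $u\in\mathbf u_i$ then form exactly the dimer $D_i^{-\sigma_u^0}(u)$.

### Step 2. Two polynomial matrices

Define $2\times2$ matrices $Y(x)$ and $\tilde Y(x)$ by
$$\begin{aligned}
\xi_1Y&=Q_1^+Q_2^-\cdot(1,0), &\qquad \xi_1\tilde Y&=-Q_3^+\xi_2-Q_3^-\xi_3,\\
\xi_2Y&=Q_1^-Q_2^+\cdot(-g_1,\,1), & \xi_2\tilde Y&=Q_3^+\xi_2,\\
\xi_3Y&=Q_1^-Q_2^+\cdot(-1-g_2,\,-1), & \xi_3\tilde Y&=Q_3^-\xi_3 .
\end{aligned}$$
These definitions are consistent with $\xi_1+\xi_2+\xi_3=0$, by (3). Both matrices are polynomial, with leading terms $x^{N_1+N_2}I$ and $x^{N_3}I$.

The points of $V^+(\alpha^0)$ are $(u^+,\xi_3),(u^-,\xi_1)$ for $u\in\mathbf u_1$, and $(u^+,\xi_1),(u^-,\xi_2)$ for $u\in\mathbf u_2$. At each of them $\chi Y(x)=0$. The points of $V^-(\beta^0)$ are $(u^-,\xi_2),(u^+,\xi_3)$ for $u\in\mathbf u_3$. At each of them $\chi\tilde Y(x)=0$. So Lemma 7 applies to both lists.

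Define a skew-symmetric matrix on the legs by
$$\hat K_{(x,c),(y,c')}=\frac{\langle\xi_cY(x),\xi_{c'}Y(y)\rangle\ \langle\xi_c\tilde Y(x),\xi_{c'}\tilde Y(y)\rangle}{y-x}.$$
The first bracket vanishes if $c=c'=1$. The second vanishes if $c=c'=2$ or $c=c'=3$. Evaluating the other three colour pairs and comparing with (4) gives
$$\hat K_{(x,c),(y,c')}=n_c(x)\,n_{c'}(y)\,K_{(x,c),(y,c')},\tag{18}$$
where
$$n_1=Q_1^+Q_2^-,\qquad n_2=Q_1^-Q_2^+Q_3^+,\qquad n_3=Q_1^-Q_2^+Q_3^- .$$

### Step 3. The subpfaffians

Let $P_S$ be the list of legs of the roots in $S$. Let $\hat K_S$ and $K_S$ be the corresponding principal submatrices. The Vandermonde product of the positions in $P_S$ is $\prod_{u\in S}\sigma_u^0\prod_{\{u,v\}\subset S}\pi(u-v)$. Let $P_0$ and $\tilde P_0$ be the lists of dimers in $V^+(\alpha^0)$ and $V^-(\beta^0)$. Lemmas 8 and 7 give
$$\operatorname{Pf}\hat K_S=\frac{V(P_0,P_S)\,V(\tilde P_0,P_S)}{V^+(\alpha^0)\,V^-(\beta^0)\prod_{u\in S}\sigma_u^0\prod_{\{u,v\}\subset S}\pi(u-v)}.$$

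In the list $(P_0,P_S)$, each root of $S\cap\alpha^0$ occurs with both of its dimers $D^+$ and $D^-$. Remove these pairs one at a time by the second case of (15). What remains is the list defining $V^+(\alpha)$. In the same way, removing the doubled roots $S\cap\beta^0$ from $(\tilde P_0,P_S)$ leaves $V^-(\beta)$. Each removed root contributes a minus sign. Therefore
$$\operatorname{Pf}\hat K_S=\frac{V^+(\alpha)V^-(\beta)}{V^+(\alpha^0)V^-(\beta^0)}\prod_{u\in S}(-\sigma_u^0)\prod_{\{u,v\}}\pi(u-v)^{k_{uv}},\tag{19}$$
with the following exponents.

* If both roots lie in $S$, then $k_{uv}=1$. The numerator supplies $\pi^2$: both factors come from one determinant if $\sigma_u^0=\sigma_v^0$, and one comes from each otherwise. The denominator removes one factor.
* If exactly one root lies in $S$, then $k_{uv}=1$ when $\sigma_u^0=\sigma_v^0$, and $k_{uv}=0$ otherwise.
* If neither root lies in $S$, then $k_{uv}=0$.

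Combining (16) and (19),
$$\operatorname{Pf}\hat K_S=\frac{T_\sigma}{T_0}\prod_{u\in S}\big(-\sigma_u^0\,e_u^{\sigma_u^0}\big)\prod_{\{u,v\}}\frac{\pi(u-v)^{k_{uv}}\,m_{uv}(\sigma_u,\sigma_v)}{m_{uv}(\sigma_u^0,\sigma_v^0)}.\tag{20}$$

### Step 4. The pair factors separate

Let $\phi_{uv}$ be the factor of the pair $\{u,v\}$ in (20) when $u\in S$ and $v\notin S$. If neither root lies in $S$, the factor is $1$. If both do, it equals $\phi_{uv}\phi_{vu}$. Indeed, by (17),
$$\phi_{uv}\phi_{vu}=\frac{\pi^2\,m(-,+)\,m(+,-)}{m(+,+)^2}=\frac{\pi\,m(-,-)}{m(+,+)}\qquad\text{for reference signs }(+,+),$$
$$\phi_{uv}\phi_{vu}=\frac{m(-,-)\,m(+,+)}{m(+,-)^2}=\frac{\pi\,m(-,+)}{m(+,-)}\qquad\text{for reference signs }(+,-).$$
The other two cases follow by reversing all signs. Hence
$$\operatorname{Pf}\hat K_S=\frac{T_\sigma}{T_0}\prod_{u\in S}\hat\mu_u,\qquad \hat\mu_u=-\sigma_u^0\,e_u^{\sigma_u^0}\prod_{v\ne u}\phi_{uv}.$$

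For $u\in\mathbf u_i$ and $v\in\mathbf u_j$, the table in Step 1 gives
$$\phi_{uv}=(u-v)(u-v+E_{ij}),\qquad E=\begin{pmatrix}-1&1&-1\\-1&-1&1\\-1&1&1\end{pmatrix}.$$
With $Q=Q_1Q_2Q_3$, this yields
$$\hat\mu_u=Q'(u)\,Q_1(u-1)\times\begin{cases}e_u\,Q_2(u+1)\,Q_3(u-1),&u\in\mathbf u_1,\\ e_u\,Q_2(u-1)\,Q_3(u+1),&u\in\mathbf u_2,\\ e_u^{-1}\,Q_2(u+1)\,Q_3(u+1),&u\in\mathbf u_3.\end{cases}$$

Dividing $\hat\mu_u$ by the two factors $n_c(x)$ of the legs of $u$ gives exactly the weight $\mu_u$ of Section 2. So by (18),
$$T_\sigma=T_0\,\frac{\operatorname{Pf}K_S}{\prod_{u\in S}\mu_u}.\tag{21}$$
The two legs of each root are adjacent, so the expansion of a Pfaffian over perfect matchings gives
$$\operatorname{Pf}(K+J)=\sum_S\operatorname{Pf}K_S\prod_{u\notin S}\mu_u .$$
Summing (21) over $S$ proves part (a).

### Step 5. Roots that are not separated

The argument from Proposition 5 onward used only equations (1) and the nonvanishing of the $e_u$. It did not use the particular form of the $r_i$.

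By construction, $r_{i-1}^\epsilon r_i^\epsilon=R_i^\epsilon$. So the shifted roots $\mathbf u_i+\epsilon_i$ satisfy (1) with the functions $r_i^\epsilon$. They are separated for small $\epsilon\ne0$. For such $\epsilon$, the deformed right side of (12) is therefore given by (5) and (6).

The deformed right side of (12) is continuous at $\epsilon=0$. The factors $f(\lambda_i,\rho_i)$ do not depend on $\epsilon$. Each $Z_i$ is symmetric, so it is jointly holomorphic in $\epsilon$ and its arguments, including on the diagonals. The value at $\epsilon=0$ is $C$. This proves part (b). $\square$

## 6. Proof of Theorem 3

Let $\mathbb K$ be the field of rational functions of the roots, and suppose that (7) holds.

**Reduction to principal minors.** Form the matrix whose rows are those of $F$ for $u\in\mathbf u_1\cup\mathbf u_2$, and those of $G$ for $u\in\mathbf u_3$. It is invertible, because the coefficient of $\prod_{u\in\mathbf u_1\cup\mathbf u_2}e_u$ in $\mathcal G$ is nonzero. Multiplying by its inverse gives
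$$\mathcal G/T_0=\det\big(I+\operatorname{diag}(\mu_u^{-1})\,\Lambda\big)$$
for some matrix $\Lambda$ over $\mathbb K$. Comparing coefficients with (21), its principal minors are
$$M_S:=\det\Lambda_S=\operatorname{Pf}K_S .$$

Choose $u\in\mathbf u_1$, $v\in\mathbf u_2$ and $w\in\mathbf u_3$. Put $P_{uv}=M_{uv}-M_uM_v$, and similarly for the other two pairs. Put
$$\Theta=M_{uvw}-M_uM_vM_w-M_uP_{vw}-M_vP_{uw}-M_wP_{uv}.$$
In terms of $\Lambda$, we have $P_{uv}=-\Lambda_{uv}\Lambda_{vu}$, and $\Theta$ is the sum of the two 3-cycles. Hence
$$\mathcal D:=\Theta^2+4P_{uv}P_{vw}P_{uw}=(\Lambda_{uv}\Lambda_{vw}\Lambda_{wu}-\Lambda_{uw}\Lambda_{wv}\Lambda_{vu})^2$$
is a square in $\mathbb K$. We now compute $\mathcal D$ from $K$ and show that it is not a square.

**Computation of $\mathcal D$.** Number the legs of $u,v,w$ from 1 to 6. Then $K_{23}=K_{45}=K_{16}=0$, so
$$P_{uv}=-K_{13}K_{24},\qquad P_{vw}=-K_{35}K_{46},\qquad P_{uw}=-K_{15}K_{26},$$
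$$\Theta=K_{13}K_{25}K_{46}+K_{15}K_{24}K_{36}+K_{14}(K_{26}K_{35}-K_{25}K_{36}).$$
Define
$$\Gamma(a,b)=\frac{1+g_1(a^+)+g_2(b^-)}{f(a,b)},\qquad h=\frac{Q_3(u)Q_3(v)}{(v-u)(w-u)(w-v)},$$
and put $X_1=\Gamma(v,w)$, $X_2=\Gamma(w,u)$, $X_3=\Gamma(v,u)$. From (4),
$$K_{13}K_{25}K_{46}=hX_1,\qquad K_{15}K_{24}K_{36}=hX_2,\qquad K_{14}K_{25}K_{36}=hX_3,$$
$$\frac{K_{26}K_{35}}{K_{25}K_{36}}=\prod_{w'\in\mathbf u_3\setminus w}\frac{(u+1-w')(v-1-w')}{(u-w')(v-w')}=:1+\eta .$$
Therefore
$$\mathcal D/h^2=(X_1+X_2+\eta X_3)^2-4X_1X_2(1+\eta).\tag{22}$$

The $X_j$ do not depend on $\mathbf u_3\setminus w$. Choose $u'\in\mathbf u_1\setminus u$ and $v'\in\mathbf u_2\setminus v$, and regard the $X_j$ as functions of $w$. Then $X_1$ has a pole at $v'$, while $X_2$ has a pole at $u'$ and none at $v'$. The function $X_3$ is constant. So $X_1$ and $X_2$ are nonzero, and the three $X_j$ are pairwise distinct.

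**The expression (22) is not a square.** Send all roots in $\mathbf u_3\setminus w$ except one, $w'$, to infinity, one at a time. The limits are finite, so a square remains a square. Now
$$\tau:=\frac1\eta=\frac{(u-w')(v-w')}{v-u-1}$$
is a quadratic polynomial in $w'$. Multiplying (22) by $\tau^2$ gives
$$(X_1-X_2)^2\tau^2+\big(2X_3(X_1+X_2)-4X_1X_2\big)\tau+X_3^2 .$$
This quadratic in $\tau$ has discriminant
$$16X_1X_2(X_3-X_1)(X_3-X_2)\ne0 .$$

Over the algebraic closure of the field of the variables other than $w'$, it factors as $(X_1-X_2)^2(\tau-\tau_1)(\tau-\tau_2)$ with $\tau_1\ne\tau_2$. The polynomials $\tau-\tau_1$ and $\tau-\tau_2$ in $w'$ are coprime. Their product can be a square only if each has a double root. This is impossible, because a quadratic polynomial has only one critical value. $\square$
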